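\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\m{\mathfrak{m}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fp{\mathfrak{p}}
\renewcommand\H{\mathrm{H}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Sm{\mathrm{Sm}}
\newcommand\mc{\mathrm{MC}}
\newcommand\Del{\mathrm{Del}}
\newcommand\Def{\mathrm{Def}}
\newcommand\Fr{\mathrm{Fr}}
\newcommand\Div{\mathrm{Div}}
\newcommand\Map{\mathrm{Map}}
\newcommand\sk{\mathrm{sk}}
\newcommand\cl{\mathrm{cl}}
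\newcommand\id{\mathrm{id}}
\newcommand\pd{\partial}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\ul{\underline}
\newcommand\hq{/\!/}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Dist{Dist}
\DeclareMathOperator\Tot{Tot}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator*\holim{holim}

\begin{document}

\begin{abstract}
In characteristic $0$, every derived deformation problem is governed by a differential graded Lie algebra. We show that smooth formal groups play this r\^ole in all characteristics. Over any field, the $\infty$-category of formal moduli problems is the localisation of the category of simplicial cosimplicial smooth formal groups at quasi-isomorphisms of their Lie algebras. Problems without higher automorphisms correspond in the same way to cosimplicial formal groups, and are given by non-abelian $1$-cocycles modulo gauge. Both results hold over any complete local Noetherian base if the groups are allowed to be curved.
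\end{abstract}

\title{Formal groups govern derived deformations in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Deligne's principle, recorded in \cite{GM} and extended to derived deformations in \cite{Dri}, says that every deformation problem in characteristic $0$ is governed by a differential graded Lie algebra (DGLA). Pridham and Lurie made this into an equivalence between DGLAs and formal moduli problems (\cite{unify}, \cite{dagx}). The principle owes much of its usefulness to two features. The governing object has a single strict binary operation, and deformations are the solutions of one explicit equation, modulo gauge.

In positive and mixed characteristic, DGLAs no longer suffice. Brantner and Mathew classified formal moduli problems there by partition Lie algebras (\cite{BM}). These are algebras for a monad on the derived $\infty$-category, and their point-set models (\cite{BCN}) carry an infinite family of operations. An earlier substitute is Pridham's simplicial deformation complex (\cite{bialg}), which is a quasi-comonoid in smooth formal schemes. For schemes and Hopf algebras, it expresses derived deformations as strong homotopy bialgebras (\cite{monad}, \cite{schemes}).

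In \cite{monad} \S 6, Pridham showed that the higher Maurer--Cartan relations reduce to a non-abelian cocycle condition whenever the quasi-comonoid comes from a cosimplicial group. He also showed that this condition becomes the classical Maurer--Cartan equation when the group comes from a DGLA. Such a group is easy to find for deformations of a torsor, but none is apparent for a singular scheme or a Hopf algebra. We will prove that groups always suffice, and that they are essentially unique.

Let $k$ be any field, and let $G$ be a cosimplicial smooth formal group over $k$. Its Deligne groupoid $\Del(G)$ sends an Artinian ring $A$ to the quotient of
$$
\{\omega\in G^1(A)\,:\,\sigma^0\omega=1,\ \pd^1\omega=\pd^2\omega\cdot\pd^0\omega\}
$$
by the gauge group $G^0(A)$, and it extends naturally to simplicial rings. Call a morphism a quasi-isomorphism if it is so on Lie algebras. Our first main result (Theorem \ref{main1}) is that $\Del$ gives an equivalence of $\infty$-categories
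$$
\left\{\begin{matrix}\text{cosimplicial}\\ \text{smooth formal groups}\end{matrix}\right\}[\text{q.i.}^{-1}]\ \simeq\ \left\{\begin{matrix}\text{formal moduli problems}\\ \text{without higher automorphisms}\end{matrix}\right\}.
$$
The second (Theorem \ref{main2}) removes the restriction on automorphisms:
$$
\left\{\begin{matrix}\text{simplicial cosimplicial}\\ \text{smooth formal groups}\end{matrix}\right\}[\text{q.i.}^{-1}]\ \simeq\ \{\text{formal moduli problems}\}.
$$
Thus Deligne's principle holds in every characteristic, with both features intact, once Lie algebras are replaced by formal groups.

We prove both theorems over an arbitrary complete local Noetherian ring $\Lambda$. A problem need not have any solution over $\Lambda$, as happens for a non-liftable variety, so we allow the groups to be curved (Definition \ref{curved}). Curvature disappears when $\Lambda$ is a field. The groups we construct are nearly always infinite-dimensional. We only consider deformations over simplicial commutative rings, and make no claim about $E_\infty$-rings.

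The main construction is a cosimplicial counterpart, for formal schemes, of Kan's loop group (\cite{Kan}). Its value on a point, with sets in place of formal schemes, already appears in \cite{monad} \S 6.1. Loop groups of simplicial coalgebras have been used in characteristic $p$ by Konovalov (\cite{Kon}) to study simplicial restricted Lie algebras. Here it is the cosimplicial direction which matters, since that is where obstructions lie. The Lie algebra of a free formal group is not a free Lie algebra in characteristic $p$, so we compute with distributions, using a weight induction in the spirit of \cite{Qui}.

Section \ref{fmpsn} collects what we need about formal moduli problems. In Section \ref{groupsn}, we introduce curved cosimplicial formal groups and their Maurer--Cartan functor $\mc$. Section \ref{freesn} constructs a left adjoint to $\mc$, and shows that the unit of the adjunction is a quasi-isomorphism (Theorem \ref{unit}). In Section \ref{quotsn}, we present every problem without higher automorphisms as the quotient of a cosimplicial smooth formal scheme by a strict group action, and deduce the first equivalence. Section \ref{highersn} obtains the second from Maurer--Cartan elements of finite support. Appendix \ref{prodsn} shows that the unrestricted homotopy limit would fail, even in characteristic $0$.

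\tableofcontents

\section{Formal moduli problems}\label{fmpsn}

In this section we fix notation and recall some background, mostly from \cite{unify} \S\S 1--2. Throughout, $\Lambda$ is a complete local Noetherian ring with maximal ideal $\mu$ and residue field $k$.

\subsection{Formal schemes}

Let $\C$ be the category of Artinian local $\Lambda$-algebras $(A,\m_A)$ with residue field $k$. A formal scheme is a left exact functor $X\colon\C\to\mathrm{Set}$, or equivalently the formal spectrum of a pro-Artinian ring $O(X)$. These form a category $\Sp$. The tangent space $\tan X:=X(k[\epsilon])$ may be infinite-dimensional. If $A\to B$ is a small extension with kernel $I$, then the non-empty fibres of $X(A)\to X(B)$ are torsors under $\tan X\ten I$.

A morphism $X\to Y$ is smooth if $X(A)\to X(B)\by_{Y(B)}Y(A)$ is surjective for all surjections $A\to B$. Let $\Sm\subset\Sp$ be the full subcategory of smooth objects. Each of these is isomorphic to a functor $A\mapsto\bigoplus_I\m_A$. It therefore has a $\Lambda$-point, and its ring of functions is a power series ring, which as a module is a product of copies of $\Lambda$. A morphism in $\Sm$ is smooth (resp. invertible) if and only if it is surjective (resp. bijective) on tangent spaces.

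\emph{By a formal group we will always mean a group object of $\Sm$.}

The following is Schlessinger's theorem (\cite{Sch}) without the finiteness hypothesis.

\begin{lemma}\label{schless}
If $E\colon\C\to\mathrm{Set}$ preserves fibre products along surjections, and $E(k)$ is a point, then $E\in\Sp$.
\end{lemma}
\begin{proof}
Extend $E$ to pro-Artinian rings by taking limits. Let $S$ be a power series ring with tangent space $\tan E$. Its quotient $S_1=k\oplus(\tan E)^\vee$ carries a tautological element of $E(S_1)$. By Zorn's lemma, there is a maximal pair $(R,\xi)$ consisting of a quotient $S\to R\to S_1$ and a lift $\xi\in E(R)$.

Take a surjection $A\to B$ with kernel of length one, and a map $\phi\colon R\to B$ such that $\phi(\xi)$ lifts to $E(A)$. Then $\xi$ lifts to $R\by_BA$. Choose a lift $S\to R\by_BA$ of $S\to R$. By maximality it is not surjective, so its image maps isomorphically to $R$, and $\phi$ lifts to $A$. The non-empty fibres of $\Spf R$ and $E$ along $A\to B$ are torsors under the same group, so $\Spf R\cong E$ by induction on length.
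\end{proof}

\subsection{Derived deformation functors}

Let $s\C$ be the category of simplicial objects of $\C$ whose normalised chain complexes have finite length. The category $c\Sp$ of cosimplicial formal schemes is equivalent to the category of left exact functors $s\C\to\mathrm{Set}$, with $U(A)$ the set of families $u_n\in U^n(A_n)$ compatible with all operations. A formal scheme $X$, regarded as constant, thus becomes the functor $A\mapsto X(A_0)$. A morphism in $c\Sp$ is levelwise smooth if and only if it has the lifting property for all acyclic surjections in $s\C$. We write $c\Sm$ and $sc\Sm$ for the categories of cosimplicial and of simplicial cosimplicial objects of $\Sm$.

Write $N^s$ and $N_c$ for simplicial and cosimplicial normalisation. Let $K(n)$ and $L(n)$ be the simplicial vector spaces whose normalisations are $k$ in degree $n$, and $k\xrightarrow{\id}k$ in degrees $n+1,n$. For $U\in c\Sp$, we have
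\begin{equation}\label{KL}
U(k\oplus L(n))=N^n_c\tan U,\qquad U(k\oplus K(n))=\mathrm{Z}^n(N_c\tan U),
\end{equation}
and the surjection $L(n)\to K(n+1)$ induces the differential.

\begin{definition}
A functor from $s\C$ to spaces is \emph{homogeneous} if it sends $k$ to a contractible space, and fibre products along surjections to homotopy fibre products. It is a \emph{formal moduli problem} if it also sends acyclic surjections to equivalences. Let $\cF$ be the $\infty$-category of formal moduli problems.

For $F\in\cF$, set $\H^j(F):=\pi_iF(k\oplus K(n))$ whenever $j=n-i$. Let $\cF_1\subset\cF$ consist of those $F$ with $\H^j(F)=0$ for all $j<-1$.
\end{definition}

The groups $\H^j$ detect equivalences, and fibre sequences give long exact sequences. The fibres of $F$ along a small extension with kernel $I$ are either empty or equivalent to $F(k\oplus I)$. Hence $F\in\cF_1$ precisely when $F(A)$ is a groupoid for all $A\in\C$, so that there are no higher automorphisms.

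A homogeneous functor $P$ extends to $c\Sp$ by $P(U):=\Map(U,P)=\holim P(R_\alpha)$, where $O(U)=\{R_\alpha\}$. This extension sends filtered colimits to limits. It also sends pushouts along closed immersions to pullbacks, since a fibre product of pro-objects along a surjection is a cofiltered limit of such fibre products in $s\C$.

We will use two results on localisations.

\begin{theorem}[\cite{Cis} \S 7.6]\label{approx}
Let $\mathcal K$ be a category of fibrant objects, with weak equivalences $W$, and let $\Phi$ be a functor from $\mathcal K$ to an $\infty$-category $\mathcal D$ with finite limits. Assume that $\Phi$ inverts $W$, and preserves the final object and pullbacks along fibrations. Then $\mathcal K[W^{-1}]\to\mathcal D$ is an equivalence under either of the following conditions:
\begin{enumerate}
\item it is an equivalence on homotopy categories;
\item $\Phi$ inverts only $W$, and every map $Y\to\Phi(X)$ is equivalent over $\Phi(X)$ to the image of a morphism $X'\to X$.
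\end{enumerate}
\end{theorem}

Let $\cQ$ be the category of left exact functors from $s\C$ to simplicial sets which send surjections to Kan fibrations, and acyclic surjections to trivial fibrations. These are the quasi-smooth functors of \cite{unify}. They form a full subcategory of $sc\Sm$.

\begin{theorem}[Pridham]\label{rep}
The inclusion of $\cQ$ in functors from $s\C$ to spaces identifies $\cF$ with the localisation of $\cQ$ at objectwise weak equivalences.
\end{theorem}
\begin{proof}
For homotopy categories, this is \cite{unify} Theorem 2.30 (see also \cite{schemes} \S 1). Since $\cQ$ consists of the fibrant objects of a model category whose fibrations are objectwise Kan fibrations, Theorem \ref{approx}(1) applies.
\end{proof}

\subsection{Versality}

\begin{definition}
Given a functor $P$ from $s\C$ to spaces, let $\ul P(A)$ be the realisation of $n\mapsto P(A^{\Delta^n})$.
\end{definition}

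This construction preserves colimits and finite products. For $X\in\Sm$, it gives the simplicial set $\ul X(A)_n=X(A_n)$. For $U\in c\Sm$, we have $\ul U\in\cQ$ and $\H^j(\ul U)=\H^j(N_c\tan U)$, and levelwise smooth maps induce Kan fibrations (\cite{unify} \S 1).

\begin{lemma}\label{sing}
For $F\in\cF$, the map $\Map(\ul P,F)\to\Map(P,F)$ is an equivalence.
\end{lemma}
\begin{proof}
The functor $\ul P$ sends simplicial homotopies to homotopies, so it inverts the maps $A\to A^{\Delta^n}$. Hence one of the two natural maps $\ul P\to\ul{\ul P}$ is an equivalence. The other is obtained from it by interchanging the two simplicial directions. Thus $P\mapsto\ul P$ is a localisation, by \cite{htt} Proposition 5.2.7.4, and $F\simeq\ul F$ is local.
\end{proof}

\begin{definition}
A map $P\to P'$ of homogeneous functors is \emph{versal} if $P(A)\to P(B)\by^h_{P'(B)}P'(A)$ is surjective on $\pi_0$ for all surjections $A\to B$ in $s\C$.
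\end{definition}

Versal maps are closed under composition and pullback. For $X\in\cQ$, the inclusion of vertices $X_0\to X$ is versal, by path lifting.

\begin{lemma}\label{versal}
If $U\in c\Sp$, $F\in\cF$ and $U\to F$ is versal, then $U\in c\Sm$. Moreover, $\H^j(\ul U)\to\H^j(F)$ is surjective for $j=0$ and bijective for $j>0$.
\end{lemma}
\begin{proof}
Versality for acyclic surjections gives $U\in c\Sm$. By (\ref{KL}), versality for $k\oplus K(j)\to k$ gives surjectivity on $\H^j$. Versality for $k\oplus L(j-1)\to k\oplus K(j)$ gives injectivity, since $F(k\oplus L(j-1))$ is contractible.
\end{proof}

\section{Cosimplicial formal groups}\label{groupsn}

We now introduce the objects which will govern deformations. In the absence of curvature, their Maurer--Cartan functors are those of \cite{monad} \S 6.1.

\subsection{Curvature}

A formal groupoid $H$ consists of a set of objects and smooth formal schemes $H(i,j)$, with associative products $H(i,j)\by H(j,l)\to H(i,l)$, identities and inverses.

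\begin{definition}\label{curved}
A \emph{curved cosimplicial formal group} is a cosimplicial formal groupoid $H$ in which $H^n$ has objects $[n]=\{0,\dots,n\}$, and each $\theta\colon[m]\to[n]$ acts on objects as $\theta$. These form a category $\cG$, whose morphisms are required to be the identity on objects.
\end{definition}

We regard $H^0$ as a formal group. For $g\in H^0$, we write $g_i\in H^n(i,i)$ for its image under the map $[0]\to[n]$ with value $i$.

A cosimplicial formal group $G$ gives an object of $\cG$, by setting $H^n(i,j)=G^n$. When $\Lambda=k$, this is an equivalence of categories. Indeed, each $H^n(i,j)$ then has a unique $k$-point $e_{ij}$, and the maps $x\mapsto e_{0i}xe_{j0}$ identify all the $H^n(i,j)$ with $H^n(0,0)$.

\begin{definition}
For $H\in\cG$, let $\Lie H$ be the Lie algebra of the cosimplicial formal group obtained by restricting $H$ to $k$-algebras, and set $\fh:=N_c\Lie H$. A morphism in $\cG$ is a \emph{quasi-isomorphism} if it induces a quasi-isomorphism of these complexes.
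\end{definition}

\subsection{Maurer--Cartan}

\begin{definition}
For $H\in\cG$, define $\mc(H)\in c\Sm$ by
$$
\mc(H)^n:=\{\omega\in H^{n+1}(0,1)\,:\,\sigma^0\omega=1\},
$$
with operations
$$
\pd^0_{\mc}\omega=\pd^1\omega\cdot(\pd^0\omega)^{-1},\qquad \pd^i_{\mc}=\pd^{i+1}\ \ (i>0),\qquad \sigma^i_{\mc}=\sigma^{i+1}.
$$
The group $H^0$ acts on $\mc(H)$ by $g(\omega)=g_0\,\omega\,g_1^{-1}$.
\end{definition}

Each $\mc(H)^n$ is smooth because $\sigma^0$ is surjective on tangent spaces. The cosimplicial identities, and their compatibility with the action, follow directly from those for $H$. For $A\in\C$, we obtain
$$
\mc(H)(A)=\{\omega\in H^1(0,1)(A)\,:\,\sigma^0\omega=1,\ \pd^1\omega=\pd^2\omega\cdot\pd^0\omega\}.
$$

\subsection{Quotients}

\begin{definition}
Let $\cP$ be the category of pairs $(G,U)$, where $G$ is a formal group acting on $U\in c\Sm$. Define the complex
$$
\tan(G,U):=(\Lie G\to N^0_c\tan U\to N^1_c\tan U\to\cdots),
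$$
with $\Lie G$ in degree $-1$ and the first map given by the action. A morphism in $\cP$ is a quasi-isomorphism if it is so on these complexes. Let $[U/G]$ be the homotopy quotient $\ul U\hq\ul G$.
\end{definition}

The functor $B\ul G$ is a formal moduli problem, with cohomology $\Lie G$ in degree $-1$. The fibre sequence $\ul U\to[U/G]\to B\ul G$ then shows that $[U/G]\in\cF_1$, with cohomology that of $\tan(G,U)$.

\begin{definition}
For $H\in\cG$, set $\Del(H):=[\mc(H)/H^0]$.
\end{definition}

We have $N^n_c\tan\mc(H)=\fh^{n+1}$, with the differential of $\fh$ up to sign, and the action gives the remaining differential $\fh^0\to\fh^1$. Therefore
\begin{equation}\label{shift}
\tan(H^0,\mc(H))\cong\fh[1],\qquad \H^j(\Del(H))\cong\H^{j+1}(\fh).
\end{equation}

\section{Free formal groups}\label{freesn}

In this section, we show that $H\mapsto(H^0,\mc(H))$ has a left adjoint, and that the two functors become inverse equivalences after localisation.

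\subsection{Smoothness}

For $\Lambda$ Artinian and $X\in\Sm$, let $\Dist X$ be the coalgebra of distributions, the continuous $\Lambda$-linear dual of $O(X)$. This functor is fully faithful, and sends products to tensor products. Given a coalgebra $C$, write $\bar C$ for the kernel of the counit.

\begin{lemma}\label{free}
Given pointed smooth formal schemes $U_1,\dots,U_m$, there is a universal formal group $F$ equipped with pointed maps $U_i\to F$. Its formation commutes with base change along $\Lambda\to A$, for $A\in\C$. When $\Lambda$ is Artinian, $\Dist F$ is the tensor algebra on $\bigoplus_i\overline{\Dist U_i}$.
\end{lemma}
\begin{proof}
Choose coordinates on $U_i$, indexed by a set $I_i$ and vanishing at the base point. Let $C_i$ be the coalgebra over $\mathbb Z$ with basis $z_{i,\alpha}$, for $\alpha\in\bigoplus_{I_i}\mathbb N_0$, and coproduct
$$
\Delta z_{i,\alpha}=\sum_{\beta+\beta'=\alpha}z_{i,\beta}\ten z_{i,\beta'}.
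$$
Let $D$ be the free associative ring on the $z_{i,\alpha}$ with $\alpha\ne0$, and set $z_{i,0}=1$. Grading by $|\alpha|$ makes $D$ a connected cocommutative Hopf algebra. Let $F(A)$ be the group of grouplike elements in $1+\bar D\ten\m_A$, and map $u\in U_i(A)$ to $\sum_\alpha u^\alpha z_{i,\alpha}$. The functor $F$ is left exact.

We must show that $F$ is smooth. It is the union of the subgroups associated to finite subsets of the $I_i$, so we may assume these sets finite. Let $R$ be the graded dual of $D$. Then $F(A)$ is the set of ring homomorphisms $R\to A$ which send $R_{>0}$ into $\m_A$ and vanish in large degrees. It therefore suffices to show that $R\ten\Lambda$ is a polynomial ring on homogeneous generators.

Let $k_0\subset k$ be the prime field. The multiplication maps $C_{i_1}\ten\cdots\ten C_{i_r}\to D$ are jointly surjective coalgebra maps. Hence $R\ten k_0$ embeds in a product of polynomial rings, so is reduced. By Borel's theorem (\cite{MM} Theorem 7.11, with degrees doubled), a connected commutative graded Hopf algebra of finite type over a perfect field is a tensor product of monogenic algebras. Thus $R\ten k_0$ is polynomial. Since $R$ is finite and free in each degree, Nakayama's lemma shows that $R\ten\Lambda$ is polynomial on the same generators.

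Now let $G$ be a formal group, and suppose that $\Lambda$ is Artinian. Pointed maps $U_i\to G$ correspond to coaugmented coalgebra maps $C_i\ten\Lambda\to\Dist G$. Families of these correspond to bialgebra maps $D\ten\Lambda\to\Dist G$, and hence to homomorphisms $F\to G$. The general case follows by taking the limit over the rings $\Lambda/\mu^n$. Compatibility with base change is clear from the construction.
\end{proof}

\begin{remark}
For the formal line, $R$ is the ring of quasi-symmetric functions. This is polynomial even over $\mathbb Z$, as conjectured by Ditters and proved in \cite{Haz}.
\end{remark}

\begin{corollary}\label{freegpd}
Given $U_1,\dots,U_m\in\Sm$, there is a formal groupoid on objects $[m]$ freely generated by maps $\gamma_i$ from $U_i$ to the morphisms from $i-1$ to $i$. Its formation commutes with base change.
\end{corollary}
\begin{proof}
Choose $\Lambda$-points $u_i$ of the $U_i$, and take every morphism scheme to be the group $F$ of Lemma \ref{free}. Given maps $f_i\colon U_i\to K(x_{i-1},x_i)$ to a formal groupoid, set $e_i=f_1(u_1)\cdots f_i(u_i)$. The pointed maps $e_{i-1}f_ie_i^{-1}$ extend uniquely to a homomorphism $\phi\colon F\to K(x_0,x_0)$. The unique functor extending the $f_i$ is then given by $e_i^{-1}\phi e_j$ on morphisms from $i$ to $j$.
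\end{proof}

\subsection{The left adjoint}

\begin{definition}\label{Gamma}
For $U\in c\Sm$, let $\Gamma(U)^m$ be the formal groupoid on $[m]$ freely generated by maps
$$
\gamma_i\colon U^{m-i}\to\Gamma(U)^m(i-1,i),\qquad 1\le i\le m.
$$
Define operations on generators by
\begin{equation}\label{ops}
\begin{aligned}
\pd^j\gamma_i(u)&=\begin{cases}\gamma_{i+1}(u)&j<i,\\ \gamma_i(\pd^0u)\,\gamma_{i+1}(u)&j=i,\\ \gamma_i(\pd^{j-i}u)&j>i,\end{cases}\\
\sigma^j\gamma_i(u)&=\begin{cases}\gamma_{i-1}(u)&j<i-1,\\ 1&j=i-1,\\ \gamma_i(\sigma^{j-i}u)&j\ge i.\end{cases}
\end{aligned}
\end{equation}
\end{definition}

For any formal groupoid $K$, these formulae make the functors $\Gamma(U)^m\to K$ into the $m$-simplices of the classifying space $\bar W$ of the simplicial groupoid $n\mapsto\mathrm{Hom}(U^n,K)$ (\cite{GJ} \S V.7). They therefore satisfy the cosimplicial identities, and $\Gamma(U)\in\cG$. Note that $\Gamma(U)^0=1$.

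\begin{lemma}\label{adj}
The functor $\Gamma$ is left adjoint to $\mc\colon\cG\to c\Sm$, with unit $\gamma_1$.
\end{lemma}
\begin{proof}
Since $\gamma_i=(\pd^0)^{i-1}\gamma_1$, a morphism $f\colon\Gamma(U)\to H$ is determined by the maps $\omega=f\gamma_1\colon U^n\to H^{n+1}(0,1)$. The case $i=1$ of (\ref{ops}) says that these form a morphism $U\to\mc(H)$. Conversely, given such a morphism, set $f\gamma_i=(\pd^0)^{i-1}\omega$. The relations (\ref{ops}) then follow by moving $\pd^j$ or $\sigma^j$ past $(\pd^0)^{i-1}$.
\end{proof}

\subsection{The unit}

\begin{theorem}\label{unit}
For every $U\in c\Sm$, the unit $U\to\mc(\Gamma(U))$ induces a quasi-isomorphism on normalised tangent complexes.
\end{theorem}
\begin{proof}
We may assume that $\Lambda=k$. Then $\Gamma:=\Gamma(U)$ is a cosimplicial formal group, and $\Gamma^m$ is free on the pointed schemes $U^{m-1},\dots,U^0$.

\emph{Step 1: a path space.} Define $P\in c\Sm$ by $P^m=U^m\by\Gamma^m$, with
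$$
\pd^0(u,g)=(\pd^0u,\ \gamma_1(u)\cdot\pd^0g),
$$
and all other operations acting on each factor separately. The identities involving $\pd^0$ follow from the case $i=1$ of (\ref{ops}). Writing $\fp=\tan P$, we have an exact sequence
$$
0\to\Lie\Gamma\to\fp\to\tan U\to0
$$
of cosimplicial vector spaces, whose connecting homomorphism is induced by $\gamma_1$. By (\ref{shift}), and since $\Gamma^0=1$, it suffices to show that $\fp$ is acyclic.

Set $C^n=\Dist U^n$ and $E^m=\Dist P^m=C^m\ten\Dist\Gamma^m$. Write $\gamma_0(c)$ for $c\ten1$, and note that $\gamma_i(1)=1$. By Lemma \ref{free}, $E^m$ is the space of words, including the empty word, in letters
$$
\gamma_i(c),\qquad 0\le i\le m,\quad c\in\bar C^{m-i},
$$
where the index $0$ may only occur in the first letter. The operations act letter by letter, according to (\ref{ops}) with $i=0$ allowed. On distributions, the product and the identity in (\ref{ops}) become
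$$
\pd^i\gamma_i(c)=\sum\gamma_i(\pd^0c')\gamma_{i+1}(c''),\qquad \sigma^{i-1}\gamma_i(c)=0,
$$
for $c\in\bar C^{m-i}$ with $\Delta c=\sum c'\ten c''$.

\emph{Step 2: reduction to the linear case.} Filter $C^n$ by saying that a distribution has weight at most $w$ if it annihilates the $(w+1)$th power of the maximal ideal. Adding the weights of letters gives an increasing exhaustive filtration on $E$, preserved by the operations and the coproduct. Its associated graded is the result of the same construction for the linear object $A\mapsto\tan U\ten\m_A$.

A choice of coordinates on $U^0,\dots,U^m$ gives a coalgebra grading of $E^m$ which splits the filtration. Hence taking primitives commutes with taking the associated graded. As $\fp$ is the space of primitives in $E$, we may assume that $U$ is linear. Then $E=\bigoplus_{w\ge0}E(w)$ is a cosimplicial graded coalgebra, with $E(0)=k$.

\emph{Step 3: $E(w)$ is acyclic for $w>0$.} The operations never shorten a word. Modulo longer words, we have
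$$
\pd^i\gamma_i(c)\equiv\gamma_i(\pd^0c)+\gamma_{i+1}(c).
$$
The graded piece of length $r\ge1$ is therefore the cosimplicial vector space $\Pi\ten\Omega^{\ten(r-1)}$, where
$$
\Pi^m=\bigoplus_{i=0}^m\gamma_i(\bar C^{m-i}),\qquad \Omega^m=\bigoplus_{i=1}^m\gamma_i(\bar C^{m-i}).
$$
Define $h\colon\Pi^m\to\Pi^{m-1}$ by $h\gamma_0(c)=0$, and $h\gamma_i(c)=\gamma_{i-1}(c)$ for $i>0$. Then $h\pd^0=\id$ and $h\pd^{j+1}=\pd^jh$, so $h$ contracts the cochain complex of $\Pi$. By the Eilenberg--Zilber and K\"unneth theorems, $\Pi\ten\Omega^{\ten(r-1)}$ is acyclic, and so is each of its weight summands. Words of weight $w>0$ have length between $1$ and $w$, so $E(w)$ is acyclic.

\emph{Step 4: $\fp(w)$ is acyclic.} Since each $P^m$ is smooth, the coradical filtration of $E$ has graded pieces the divided powers $\Div^n(\fp)$, compatibly with weights and operations. As $\fp(0)=0$, this gives a finite filtration of $E(w)$, for $w>0$, with graded pieces
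$$
\fp(w)\quad\text{and}\quad\Div^n\Big(\bigoplus_{v<w}\fp(v)\Big)(w),\qquad 2\le n\le w.
$$
Assume inductively that $\fp(v)$ is acyclic for $v<w$. By the Dold--Kan correspondence, the identity of $\bigoplus_{v<w}\fp(v)$ is then cosimplicially homotopic to zero, by a homotopy preserving weights. Any functor applied levelwise preserves cosimplicial homotopies, so the pieces with $n\ge2$ are acyclic. Step 3 now implies that $\fp(w)$ is acyclic.
\end{proof}

\subsection{Gauge groups}

Take $(G,U)\in\cP$. An element of $G(A)$ is an automorphism of the base change of $U$ to $A$, so it induces an automorphism of the base change of $\Gamma(U)$. Thus $G$ acts on $\Gamma(U)$, with $g(\gamma_i(u))=\gamma_i(gu)$.

\begin{definition}
Define $\Gamma(G,U)\in\cG$ by $\Gamma(G,U)^m(i,j)=\Gamma(U)^m(i,j)\by G$, with product $(x,g)(y,h)=(x\cdot g(y),gh)$, and with the operations acting on the first factor.
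\end{definition}

\begin{corollary}\label{gaugeadj}
The functor $\Gamma\colon\cP\to\cG$ is left adjoint to $H\mapsto(H^0,\mc(H))$. The unit and counit are quasi-isomorphisms.
\end{corollary}
\begin{proof}
We have $\Gamma(G,U)^0=G$ and $\mc(\Gamma(G,U))=\mc(\Gamma(U))$, and $\gamma_1$ is equivariant. This gives the unit, which is a quasi-isomorphism by Theorem \ref{unit}.

Take a homomorphism $\phi\colon G\to H^0$ and an equivariant map $U\to\mc(H)$, and let $f\colon\Gamma(U)\to H$ be given by Lemma \ref{adj}. For $x\in\Gamma(U)^m(i,j)$, we have
$$
f(g(x))=\phi(g)_i\,f(x)\,\phi(g)_j^{-1},
$$
because for fixed $g$ both sides are functors which agree on generators. Hence $(x,g)\mapsto f(x)\phi(g)_j$ is a morphism in $\cG$, and it is the only one extending $f$ and $\phi$. This proves the adjunction. The statement about the counit follows from the triangle identity and (\ref{shift}).
\end{proof}

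\section{Quotient stacks}\label{quotsn}

We will now show that $\cP$ is a model for $\cF_1$. The first task is to find a gauge group large enough to contain all infinitesimal automorphisms, and the second is to make its action strict.

\subsection{Frames}

The following adapts the frame bundle of formal geometry.

\begin{proposition}\label{frames}
For every $F\in\cF_1$, there is a formal group $G$ and a map $F\to B\ul G$ which is injective on $\H^{-1}$.
\end{proposition}
\begin{proof}
Represent $F$ by $X\in\cQ$, and set $V=\ul{X_0}$. The versal map $X_0\to F$ gives a map $V\to F$. Restrict this to $k$-algebras, and let $\Phi$ be its fibre over the base point. By Lemma \ref{versal}, and since $F\in\cF_1$, the cohomology of $\Phi$ is concentrated in degree $0$. On discrete rings, $\Phi$ is thus set-valued and unobstructed, so by Lemma \ref{schless} it is a smooth formal scheme $Z_k$ over $k$. The resulting map $\ul{Z_k}\to\Phi$ is an isomorphism on cohomology, hence an equivalence.

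Choose coordinates $t_i$ ($i\in I$) on $Z_k$, and set $Z=\Spf\Lambda[[t_i]]$. Let $G(A)$ be the group of automorphisms of $Z\by\Spec A$ over $A$ which reduce to the identity over $k$. Every endomorphism reducing to the identity is invertible, so $G(A)\cong\prod_\alpha\bigoplus_I\m_A$, where $\alpha$ ranges over monomials. Thus $G$ is a formal group.

Consider the functor
$$
A\mapsto V(Z\by\Spec A)\by^h_{F(Z\by\Spec A)}F(A)
$$
on $s\C$. Its value at $k$ is $\Phi(Z_k)$, and we let $\Fr(A)$ be its fibre over the tautological point of $\Phi(Z_k)$. Since $Z$ is a filtered union of subschemes which are finite and flat over $\Lambda$, we have $\Fr\in\cF$. The projection $\Fr\to F$ factors through $V$, by restriction to the origin of $Z$.

The group $G(A_0)$ acts on $Z\by\Spec A$ over $\Spec A$, naturally in $A$. Hence $G$ acts on $\Fr$ over $F$, and Lemma \ref{sing} gives a map
$$
q\colon\Fr\hq\ul G\to F.
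$$

Take $A=k\oplus K(n)$. The fibre of $\Fr(A)\to F(A)$ over the base point is the fibre of $\ul{Z_k}(Z_k\by\Spec A)\to\ul{Z_k}(Z_k)$ over the identity. This is
$$
\prod_\alpha\big(\tan Z\ten K(n)\big)=\ul G(A),
$$
with the group acting on itself by composition. The fibre of $q$ over the base point of $F(A)$ is therefore contractible. Thus $q$ is an isomorphism on $\H^j$ for all $j<n$. As $n$ is arbitrary, $q$ is an equivalence.

We obtain a map $F\to B\ul G$ with fibre $\Fr$. Its kernel on $\H^{-1}$ is the image of $\H^{-1}(\Fr)\to\H^{-1}(F)$, which factors through $\H^{-1}(V)=0$.
\end{proof}

\subsection{Strict actions}

\begin{proposition}\label{strict}
Take $(G,U')\in\cP$ and $F\in\cF_1$, together with a map $F\to[U'/G]$ for which $\H^{-1}(F)\to\Lie G$ is injective. Then there is a $G$-equivariant map $U\to U'$ in $c\Sm$, and an equivalence $[U/G]\simeq F$ over $[U'/G]$.
\end{proposition}
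\begin{proof}
Let $E$ be the fibre of $F\to B\ul G$. It carries an action of $\ul G$ and an equivariant map to $\ul{U'}$, and $\H^j(E)=0$ for $j<0$. Its restriction $E^{\cl}$ to $\C$ is therefore set-valued, so is a formal scheme with $G$-action, by Lemma \ref{schless}. Set
$$
Q:=E\by^h_{\ul{U'}}U'.
$$
This is a homogeneous functor, on which $G$ acts. It agrees with $E$ on $\C$, and the map $Q\to E$ is versal, being a pullback of $U'\to\ul{U'}$.

For $U\in c\Sp$ with a $G$-action, the space of equivariant maps to $Q$ is
$$
\Map^G(U,Q)\simeq\holim_{s\in\Delta}Q(G^s\by U),
$$
and $\Map^G(G\by\Spec A,Q)\simeq Q(A)$. Since $O(G)$ is a product of copies of $\Lambda$, the functor $G\by-$ on $c\Sp$ preserves pushouts along closed immersions. It also preserves filtered colimits. Such colimits of $G$-objects therefore inherit an action, and $\Map^G(-,Q)$ sends them to limits.

This allows us to apply the following operations to any equivariant map $U\to Q$.
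\begin{enumerate}
\item[(a)] Given a surjection $A\to B$ and a point of $U(B)\by^h_{Q(B)}Q(A)$, replace $U$ by
$$
U\sqcup_{G\by\Spec B}(G\by\Spec A).
$$
The given point then lifts to $U(A)$.
\item[(b)] Let $U^{\cl}=\Spf\pi_0O(U)$ be the restriction of $U$ to $\C$. This is a $G$-stable closed subobject of $U$, and its map to $Q$ factors uniquely through $E^{\cl}$. Replace $U$ by
$$
U\sqcup_{U^{\cl}}E^{\cl}.
$$
The new ring of functions is an extension of $O(E^{\cl})$ by the kernel of $O(U)\to\pi_0O(U)$, and this kernel has trivial $\pi_0$. Thus we now have $U^{\cl}\cong E^{\cl}$.
\end{enumerate}

Start from $E^{\cl}$, with the map $E^{\cl}(A)=Q(A_0)\to Q(A)$. Apply (a) transfinitely, once for each surjection and each component of the corresponding fibre product, and then apply (b). Repeat this countably many times, and let $U$ be the colimit. Every lifting problem for $U$ arises at a finite stage, so $U\to Q$ is versal. Moreover, $U^{\cl}\cong E^{\cl}$.

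The composite $U\to E$ is then versal. By Lemma \ref{versal}, $U\in c\Sm$, and $\ul U\to E$ is an isomorphism on $\H^j$ for $j>0$. It is an isomorphism on $\H^0$ because $U^{\cl}\cong E^{\cl}$, and both sides have no negative cohomology. Hence $\ul U\simeq E$.

The composite $U\to Q\to U'$ is a map of set-valued functors, so is strictly equivariant. Taking quotients gives a map $U\hq G\to F$ over $[U'/G]$, which extends to $[U/G]$ by Lemma \ref{sing}. On fibres over $B\ul G$, this extension is the equivalence $\ul U\simeq E$.
\end{proof}

\subsection{$\Del$}

From now on, $W$ denotes the class of quasi-isomorphisms in the category under discussion.

\begin{proposition}\label{Pequiv}
The functor $(G,U)\mapsto[U/G]$ gives an equivalence $\cP[W^{-1}]\simeq\cF_1$.
\end{proposition}
\begin{proof}
Call $(G,U)\to(G',U')$ a fibration if $G\to G'$ and all the maps $U^n\to U'^n$ are smooth. Every object is then fibrant. Pullbacks of fibrations exist and have the same kernel on tangent complexes, so fibrations and trivial fibrations are stable under pullback.

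To construct a path object, let $U^I(A)=U(A^{\Delta^1})$. Then $U\to U^I$ is a quasi-isomorphism, and $U^I\to U\by U$ is levelwise smooth. Let $G\by G$ act on $G\by U^I$ by $(g,g')(h,u)=(g'hg^{-1},gu)$. The maps $u\mapsto(1,u)$ and $(h,u)\mapsto(u(0),h\,u(1))$ give a factorisation
$$
(G,U)\to(G\by G,\ G\by U^I)\to(G\by G,\ U\by U)
$$
of the diagonal, as a quasi-isomorphism followed by a fibration. Thus $\cP$ is a category of fibrant objects.

A fibration induces a Kan fibration $\ul U(A)\to\ul{U'}(A)$ and a surjection $\ul G(A)\to\ul{G'}(A)$, so the quotient functor preserves pullbacks along fibrations. It inverts precisely the quasi-isomorphisms, and $\cF_1$ is closed under finite limits.

Finally, take $F\in\cF_1$ and a map $F\to[U'/G']$. Choose $F\to B\ul{G''}$ as in Proposition \ref{frames}, and let $G=G'\by G''$ act on $U'$ through $G'$. Proposition \ref{strict} applies to the map $F\to[U'/G]$, and the composite $(G,U)\to(G,U')\to(G',U')$ realises the given map. We conclude by Theorem \ref{approx}(2).
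\end{proof}

\begin{theorem}\label{main1}
The functor $\Del$ gives an equivalence of $\infty$-categories
$$
\cG[W^{-1}]\simeq\cF_1.
$$
In particular, over a field, $\cF_1$ is the localisation of the category of cosimplicial formal groups at quasi-isomorphisms.
\end{theorem}
\begin{proof}
By Corollary \ref{gaugeadj}, both adjoints preserve quasi-isomorphisms, and they induce inverse equivalences $\cG[W^{-1}]\simeq\cP[W^{-1}]$. Now apply Proposition \ref{Pequiv}.
\end{proof}

\begin{corollary}
A problem $F\in\cF_1$ is equivalent to $\Del(G)$ for an uncurved cosimplicial formal group $G$ if and only if $\holim_nF(\Lambda/\mu^n)$ is non-empty.
\end{corollary}
\begin{proof}
An uncurved group has the Maurer--Cartan element $1$. Conversely, write $F\simeq\Del(H)$. Gauge transformations lift along surjections, so a point of the homotopy limit gives an element $\omega\in\mc(H)(\Lambda)$. For $i\le j$, let $e_{ij}\in H^n(i,j)(\Lambda)$ be the image of $\omega$ under the map $[1]\to[n]$ with values $i,j$, and set $e_{ji}=e_{ij}^{-1}$. These elements satisfy $e_{ij}e_{jl}=e_{il}$ and are preserved by all operations. They therefore identify $H$ with a cosimplicial formal group.
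\end{proof}

\begin{remark}
The derived deformation functor of a simplicial deformation complex has cohomology in degrees $\ge-1$ (\cite{schemes}). Theorem \ref{main1} thus applies to the strong homotopy bialgebras which describe derived deformations of schemes and of Hopf algebras. In each case, they can be replaced by cocycles in a curved cosimplicial formal group.
\end{remark}

\section{Higher automorphisms}\label{highersn}

To reach all of $\cF$, we add a simplicial direction. For $X\in sc\Sm$, let $TX$ be the direct sum total complex of $N^sN_c\tan X$, so
$$
(TX)^j=\bigoplus_{n-s=j}N^s_sN^n_c\tan X.
$$
A quasi-isomorphism in $sc\Sm$ will mean a map inducing a quasi-isomorphism on $T$. We need a functor $sc\Sm\to\cF$ with this tangent complex. The usual total space gives products instead of sums, so we will impose a finiteness condition.

\subsection{Skeleta}

For a simplicial module $M$, let $\sk_rM$ be the submodule generated by degrees $\le r$. It corresponds to brutal truncation of $N^sM$, so $\sk_r$ is exact, and is given in each degree by a natural idempotent.

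\begin{definition}
Let $X$ be a simplicial object of $\Sm$. For $A\in\C$, let $D(A)$ be the simplicial module of continuous $\Lambda$-linear maps $O(X)\to A$. Define the simplicial formal scheme $\sk_rX\subset X$ by
$$
(\sk_rX)(A):=X(A)\cap\sk_rD(A).
$$
\end{definition}

The skeleta are not smooth, but they are nearly so as $r$ varies.

\begin{lemma}\label{skel}
We have $\tan\sk_rX=\sk_r\tan X$. If $A\to B$ is a surjection in $\C$ and $\m_A^e=0$, then every point of $(\sk_rX)_s(B)$ lifts to $(\sk_{er}X)_s(A)$.
\end{lemma}
\begin{proof}
We first choose coordinates compatible with degeneracies. The map from the maximal ideal of $O(X)$ to the cotangent space $(\tan X)^\vee$ is surjective, so remains so on $N^j_c$. For each $j$, lift a topological basis of $N^j_c(\tan X)^\vee$ to a family $\{t\}$ in $N^j_c$ of the maximal ideal, converging to zero. By the Dold--Kan decomposition, the functions $\iota_*t$ form coordinates on $X_s$, where $\iota$ ranges over injections $[j]\to[s]$ with $\iota(0)=0$. Each codegeneracy sends such a coordinate either to another one or to zero.

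Skeleta depend only on degeneracies, so we may assume that $X(A)=V\ten\m_A$, for a simplicial free $\Lambda$-module $V$. Then $D(A)=\bigoplus_n\Div^n(V)\ten A$, and a point $x$ corresponds to the sum of its divided powers $x^{[n]}$. The first statement follows.

If $x\in(\sk_rX)_s(B)$, then $x\in(\sk_rV)_s\ten\m_B$. Lift it to $y\in(\sk_rV)_s\ten\m_A$. Any $n$ surjections from $[s]$ to ordinals of dimension at most $r$ factor through a common surjection to an ordinal of dimension at most $nr$. Hence $y^{[n]}\in\sk_{nr}D(A)$. Since $y^{[n]}=0$ for $n\ge e$, the point $y$ lies in $\sk_{er}X$.
\end{proof}

\subsection{Finite support}

\begin{definition}
For $X\in sc\Sm$ and $A\in s\C$, let $Y_r(A)$ be the cosimplicial simplicial set given by $Y_r(A)^n_t=(\sk_rX^n)_t(A_t)$. Define
$$
RX(A):=\bigcup_r\Tot Y_r(A).
$$
\end{definition}

The functor $RX$ is left exact, and equals $\ul X$ when $X$ is simplicially constant. There is a natural map $\eta\colon X\to RX$. It sends a family $x_n\in X^n_t(A_n)$ to the maps $\Delta^n\by\Delta^t\to Y_t(A)^n$ given by $(a,b)\mapsto a^*b^*x_n$, where $a$ acts on $A$ and $b$ acts on $X$.

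\begin{lemma}\label{Rqs}
For $X\in sc\Sm$, we have $RX\in\cQ$ and $\H^j(RX)\cong\H^j(TX)$.
\end{lemma}
\begin{proof}
Every (acyclic) surjection is a composite of (acyclic) small extensions (\cite{unify} \S 1). Take a small extension $A\to B$ with kernel $I$, and choose $e\ge1$ with $\m_A^e=0$. By Lemma \ref{skel}, the map
$$
Y'_r:=Y_{er}(A)\by_{Y_{er}(B)}Y_r(B)\longrightarrow Y_r(B)
$$
is a principal bundle under the cosimplicial simplicial abelian group $J=\diag(\sk_{er}\tan X\ten I)$. The matching maps of $J$ are surjective, with kernels $N^n_cJ$. Hence the relative matching maps of the bundle are principal bundles under the simplicial groups $N^n_cJ$, which are contractible when $I$ is acyclic.

Thus $Y'_r\to Y_r(B)$ is a Reedy fibration, and is trivial when $I$ is acyclic. Since $Y_r(A)\subset Y'_r\subset Y_{er}(A)$, applying $\Tot$ and taking the union over $r$ shows that $RX\in\cQ$.

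The homotopy groups of the total space of a cosimplicial simplicial abelian group are the homology groups of its product total complex (\cite{Bou} \S 2). For $\diag(\sk_r\tan X\ten K(n))$, the Eilenberg--Zilber theorem identifies this complex, up to quasi-isomorphism, with the $n$-fold shift of the total complex of $N^sN_c\sk_r\tan X$. The latter is bounded in the simplicial direction, so products and sums agree. Passing to the colimit over $r$ gives $\pi_iRX(k\oplus K(n))\cong\H^{n-i}(TX)$.
\end{proof}

\begin{lemma}\label{TQ}
For $X\in\cQ$, there are natural isomorphisms $\H^j(TX)\cong\H^j(X)$.
\end{lemma}
\begin{proof}
By (\ref{KL}), the simplicial vector spaces $N^n_c\tan X=X(k\oplus L(n))$ are acyclic. The good truncation of $N_c\tan X$ in cochain degrees $\le n$ therefore has total complex quasi-isomorphic to its last term, $N^sX(k\oplus K(n))[-n]$. Since $TX$ is the union of these total complexes,
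$$
\H^j(TX)\cong\varinjlim_n\pi_{n-j}X(k\oplus K(n)).
$$
Up to sign, the transition maps are the usual identifications of these groups with $\H^j(X)$.
\end{proof}

\begin{proposition}\label{Requiv}
The map $\eta\colon X\to RX$ is a quasi-isomorphism, and $R$ gives an equivalence $sc\Sm[W^{-1}]\simeq\cF$.
\end{proposition}
\begin{proof}
By Lemma \ref{skel}, $\tan RX$ depends only on $V=\tan X$. Denote it by $RV$, so
$$
N^n_cRV=\bigcup_r\Tot\diag(\sk_rV\ten L(n)).
$$
This is exact in $V$, because a surjection of cosimplicial simplicial abelian groups with levelwise acyclic kernel is a trivial Reedy fibration. Also, $RV=\bigcup_rR(\sk_rV)$. We may therefore assume that $N^sV$ consists of a single cosimplicial vector space $M$, placed in degree $s$.

If $s>0$, then $V$ is a quotient of the object $V'$ with normalisation $M\xrightarrow{\id}M$ in degrees $s,s-1$, and the kernel is $M$ in degree $s-1$. The complex $TV'$ is acyclic, and so is $TRV'$, by Lemmas \ref{Rqs} and \ref{TQ}. By induction, we may thus assume that $s=0$.

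In that case $RV=\ul M$. Under the isomorphism of Lemma \ref{TQ}, $\eta$ sends the class of a $j$-cocycle to its component in $\pi_0\ul M(k\oplus K(j))=\H^j(N_cM)$. Hence $\eta$ is an isomorphism on $\H^j$ for $j\ge0$, and both sides vanish for $j<0$.

It follows that $R$ and the inclusion $\cQ\to sc\Sm$ induce inverse equivalences after localising at quasi-isomorphisms. By Lemma \ref{TQ}, the quasi-isomorphisms in $\cQ$ are the objectwise weak equivalences, so Theorem \ref{rep} completes the proof.
\end{proof}

\subsection{$\Def$}

Let $s\cG$ and $s\cP$ be the categories of simplicial objects in $\cG$ and $\cP$. A morphism in either category is a quasi-isomorphism if it induces one on the direct sum total complex of $N^s\fh$, or of $N^s\tan(G,U)$, respectively. Filtering by simplicial degree shows that levelwise quasi-isomorphisms are quasi-isomorphisms.

\begin{definition}
For $(G,U)\in s\cP$, let $\nu(G,U)\in sc\Sm$ be the diagonal of the nerve of the action groupoid, so $\nu(G,U)_s=U_s\by(G_s)^s$. For $H\in s\cG$, set
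$$
\Def(H):=R\,\nu(H^0,\mc(H)).
$$
\end{definition}

\begin{theorem}\label{main2}
The functor $\Def$ gives an equivalence of $\infty$-categories
$$
s\cG[W^{-1}]\simeq\cF,
$$
and $\H^j(\Def(H))\cong\H^{j+1}(\Tot^\oplus N^s\fh)$. In particular, over a field, the $\infty$-category of formal moduli problems is the localisation of the category of simplicial cosimplicial formal groups at quasi-isomorphisms.
\end{theorem}
\begin{proof}
Applying Corollary \ref{gaugeadj} in each simplicial degree gives $s\cG[W^{-1}]\simeq s\cP[W^{-1}]$.

Let $(EG)_s=(G_s)^{s+1}$, with $G_s$ acting diagonally. The quotient of $U\by EG$ by $G$ is $\nu(G,U)$, so there are natural maps
$$
(G,U)\longleftarrow(G,U\by EG)\longrightarrow(1,\nu(G,U))
$$
in $s\cP$. Both are surjective on tangent complexes. The kernel of the first is the acyclic simplicial vector space $\tan EG$, and the kernel of the second is the cone on the identity of $\Lie G$. Both maps are therefore quasi-isomorphisms.

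Since $\nu(1,X)=X$, the functors $\nu$ and $X\mapsto(1,X)$ induce inverse equivalences $s\cP[W^{-1}]\simeq sc\Sm[W^{-1}]$. The theorem now follows from Proposition \ref{Requiv}, with the cohomology given by Lemma \ref{Rqs} and (\ref{shift}).
\end{proof}

\begin{remark}
The proof gives an explicit inverse. If $X\in\cQ$ represents $F$, then $F\simeq\Def(H)$ for $H_s=\Gamma(X_s)$. Here $H^0=1$, and the vertices of $\Def(H)(A)$ are the families $\omega_n\in H^{n+1}_n(0,1)(A_n)$ which satisfy
\begin{gather*}
\pd_0\omega_n=\pd^1\omega_{n-1}\cdot(\pd^0\omega_{n-1})^{-1},\qquad \pd_i\omega_n=\pd^{i+1}\omega_{n-1}\ \ (i>0),\\
\sigma_i\omega_n=\sigma^{i+1}\omega_{n+1},\qquad \sigma^0\omega_n=1,
\end{gather*}
and which all lie in a single skeleton. Apart from the last condition, these are the Maurer--Cartan elements of \cite{monad} \S 6.1.
\end{remark}

\begin{remark}
In characteristic $0$, formal groups over $k$ are equivalent to Lie algebras, and Theorem \ref{main2} becomes a simplicial cosimplicial form of the Lurie--Pridham theorem. In characteristic $p$, it combines with \cite{BM} to show that simplicial cosimplicial formal groups are a model for derived partition Lie algebras.
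\end{remark}

\appendix
\section{Product totalisation}\label{prodsn}

Given a simplicial cosimplicial formal group $G$, a more obvious functor than $\Def(G)$ is
$$
A\mapsto\holim_{n\in\Delta}\bar W\diag G^n(A),
$$
whose tangent complex is a product total complex. We show here that this construction does not even reach the deformations of every complex of vector spaces.

\begin{proposition}
Let $\Lambda=k$ have characteristic $0$. The formal moduli problem governed by the graded Lie algebra $\mathfrak g=\mathfrak{gl}(k^2\oplus k[1])$ is not of the form above.
\end{proposition}
\begin{proof}
Each functor $\bar W\diag G^n$ has $\H^j=0$ for $j\ge0$. If the problem were of this form, then by \cite{dagx} and truncation, $\mathfrak g$ would be the homotopy limit of a cosimplicial DGLA concentrated in cochain degrees $\le0$. This homotopy limit is the Thom--Sullivan totalisation $L$ (\cite{Hin}). Filtering by the degree of differential forms gives a complete filtration $L=F^0\supset F^1\supset\cdots$ by subcomplexes, with $[F^p,F^q]\subset F^{p+q}$ and $L^1\subset F^1$.

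The subspace $[\mathfrak g^1,\mathfrak g^{-1}]\subset\mathfrak g^0$ contains a copy of $\mathfrak{sl}_2$, which therefore lies in the image of $\H^0(F^1)$. Being perfect, it lies in the image of $\H^0(F^p)$ for every $p$.

Take $x,y\in\mathfrak{sl}_2$, and represent them by cocycles $x_p,y_p\in F^p$. Write $x_p-x_{p+1}=da_p$ and $y_p-y_{p+1}=db_p$, with $a_p,b_p\in L^{-1}$. Then
$$
[x_0,y_0]=d\sum_{p\ge0}\big([a_p,y_p]+[x_{p+1},b_p]\big),
$$
where the sum converges because its $p$th term lies in $F^p$. Thus $[x,y]=0$ for all $x,y\in\mathfrak{sl}_2$, which is a contradiction.
\end{proof}

\end{document}
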